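# The CR Q-curvature flow on a torsion-free 3-manifold: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Cheng and Chiu proved that the normalized CR $Q$-curvature flow on a closed torsion-free pseudohermitian 3-manifold exists for all time. They also proved that it converges smoothly to a contact form of zero $Q$-curvature, provided the background $Q$-curvature is orthogonal to the kernel of the Paneitz operator. We give a short proof, without that proviso, by writing down the solution. The only analytic input is the eigenfunction expansion for the Laplacian of a closed Riemannian manifold.

## 1. Introduction

### The theorem

Let $(M,J,\theta)$ be a closed, strictly pseudoconvex pseudohermitian 3-manifold. Write $T$ for its Reeb field, $\Delta_b$ for its sub-Laplacian and $W$ for its Tanaka–Webster curvature. Put $d\mu=\theta\wedge d\theta$ and $V=\int_M d\mu$.

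We use the conventions of [CCC], dropping the subscript $0$ from background quantities. When the torsion $A_{11}$ vanishes, the CR Paneitz operator and the $Q$-curvature of $\theta$ are

$$
P=\Delta_b^2+T^2,\qquad Q=-\tfrac23\,\Delta_bW .
$$

The contact form $e^{2\lambda}\theta$ has $Q$-curvature $e^{-4\lambda}(Q+2P\lambda)$ [Hi]. Given a real function $\lambda_0\in C^\infty(M)$ with $\int_M e^{4\lambda_0}d\mu=V$, the normalized $Q$-curvature flow is

$$
\partial_t\lambda=-(Q+2P\lambda)+r,\qquad
r=\frac{\int_M (Q+2P\lambda)\,e^{4\lambda}\,d\mu}{\int_M e^{4\lambda}\,d\mu},\qquad
\lambda(0)=\lambda_0. \tag{1}
$$

**Theorem.** *Suppose $A_{11}=0$. Then (1) has a unique smooth solution on $M\times[0,\infty)$. As $t\to\infty$, it converges in $C^\infty(M)$ to a function $\lambda_\infty$, and $e^{2\lambda_\infty}\theta$ has zero $Q$-curvature.*

This contains the main theorem of [CCC], which also assumes $Q\perp\ker P$, and their long-time existence theorem. Their conditional a priori estimates for backgrounds with torsion are separate results, which we do not treat.

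### Previous results

The operator $P$ is not hypoelliptic and has an infinite-dimensional kernel, so standard parabolic theory does not apply to (1).

Chang, Cheng and Chiu [CCC] use Lempert's embedding theorem [Lem] and Kohn's closed range theory [K] to obtain a spectral gap and subelliptic estimates for $P$ on $(\ker P)^\perp$. They then prove a pseudohermitian Moser inequality and a priori estimates in Folland–Stein spaces. Finally they continue a short-time solution and deduce convergence by an argument of Łojasiewicz–Simon type.

Chang, Kuo and Saotome [CKS] prove convergence on embeddable manifolds with $c_1(T^{1,0}M)=0$, when $P$ is essentially positive and its kernel consists of CR pluriharmonic functions. They again use Kohn's estimates and the Moser inequality.

For every closed embeddable strictly pseudoconvex CR 3-manifold, Hsiao [Hs] showed by microlocal analysis that $P$ is self-adjoint, with closed range and discrete spectrum. In the same generality, Takeuchi [T1] showed that $P\ge0$ and that a contact form of zero $Q$-curvature exists. His work uses a complex filling and the Dirichlet problem for an asymptotically complex hyperbolic metric. Together with [Lem], it already implies that the hypothesis $Q\perp\ker P$ is redundant. These deep theorems offer another route to convergence, and unlike our argument they allow torsion.

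### What is new

The contribution is the proof. It uses no embedding theorem, subelliptic estimate, closed range or spectral gap for $P$, Moser inequality, continuation argument or Łojasiewicz–Simon inequality. It rests on three observations.

1. Up to adding a function of $t$, equation (1) is linear.
2. The operator $P$ has to be inverted only on $Q$, which is $T$-invariant. On $T$-invariant functions, $P$ is the square of a Riemannian Laplacian $D$. So one ordinary Poisson equation gives a stationary solution.
3. The operator $P$ is diagonal in an eigenbasis of $D$, and this basis is orthogonal for Sobolev norms of all orders at once. So $P\geq 0$ is enough for smooth convergence.

Simultaneous diagonalization is a known way to see that $P\ge0$ in the torsion-free case; see [GL, Proposition 3.2], [CCC, §5] and [T2, §3]. Subtracting $T^2$ to obtain an elliptic operator is also a known device; see for example [HS]. We prove what we need of both.

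Section 2 recalls standard facts, and Section 3 proves the theorem. Section 4, which the theorem does not need, adds an exponential rate.

## 2. Standard facts

Functions may be complex valued, and $\langle f,h\rangle=\int_M f\bar h\,d\mu$. Put $L=-\Delta_b$.

Take a local frame $(T,Z_1,Z_{\bar1})$ with dual coframe $(\theta,\theta^1,\theta^{\bar1})$ and $d\theta=i\theta^1\wedge\theta^{\bar1}$. Vanishing torsion means that $d\theta^1=\theta^1\wedge\omega$, where $\omega$ is the purely imaginary connection form. Subscripts $1,\bar1$ denote covariant derivatives, so that $Lf=-f_{1\bar1}-f_{\bar11}$.

**(A)** *$T$ commutes with $L$, and $TW=0$.*

Cartan's formula gives $\mathcal L_T\theta=0$ and $\mathcal L_T\theta^1=-\omega(T)\theta^1$. So the flow of $T$ preserves $\theta$ and $J$. It therefore preserves $L$ and $W$, which are determined by $(J,\theta)$.

**(B)** *$L$ and $iT$ are symmetric, and $L\pm iT\ge0$.*

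We use the usual commutation and divergence formulas [Lee, §2]:

$$
f_{1\bar1}-f_{\bar11}=iTf,\qquad \int_M\sigma_{1,\bar1}\,d\mu=0, \tag{2}
$$

where $\sigma_1\theta^1$ is any $(1,0)$-form. The first is the $\theta^1\wedge\theta^{\bar1}$ component of $d(df)=0$. The second is Stokes' theorem for $\sigma_1\,\theta\wedge\theta^1$. Thus $(L-iT)f=-2f_{1\bar1}$. Taking $\sigma_1=f_1\bar h$, and then conjugating, we get

$$
\langle (L-iT)f,h\rangle=2\int_M f_1\overline{h_1}\,d\mu,\qquad
\langle (L+iT)f,h\rangle=2\int_M f_{\bar1}\overline{h_{\bar1}}\,d\mu. \tag{3}
$$

This proves (B).

By (3), the operator $D=L-T^2$ satisfies

$$
\langle Df,h\rangle=\int_M\big(f_1\overline{h_1}+f_{\bar1}\overline{h_{\bar1}}+Tf\,\overline{Th}\big)\,d\mu .
$$

So $D$ is the nonnegative Laplace–Beltrami operator of the Riemannian metric $\theta^2+2|\theta^1|^2$, whose volume form is $d\mu$. The following textbook fact holds for the Laplacian of any closed Riemannian manifold; see for example [LM, Chapter III, §§2 and 5].

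**(C)** *$L^2(M)$ is the orthogonal sum of the eigenspaces of $D$. These are finite-dimensional spaces of smooth functions, and the eigenvalues tend to $+\infty$. The norms $\|f\|_k=\|(1+D)^kf\|_{L^2}$, $k=0,1,2,\dots$, define the topology of $C^\infty(M)$.*

In particular, let $(\phi_j)$ be an orthonormal basis with $D\phi_j=\nu_j\phi_j$. Then $f=\sum c_j\phi_j$ is smooth if and only if

$$
\|f\|_k^2=\sum_j(1+\nu_j)^{2k}|c_j|^2<\infty\quad\text{for every }k, \tag{4}
$$

and in that case the series converges in $C^\infty(M)$.

## 3. Proof of the theorem

**Step 1: a basis.** By (A) and (B), the symmetric operator $iT$ preserves each eigenspace of $D$. Diagonalize it on each of them. Since $L=D+T^2$, this gives an orthonormal basis of smooth functions $\phi_j$ with

$$
L\phi_j=a_j\phi_j,\qquad T\phi_j=ib_j\phi_j,\qquad a_j,b_j\in\mathbb R .
$$

The corresponding eigenvalues of $D$ and $P$ are

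$$
\nu_j=a_j+b_j^2,\qquad p_j=a_j^2-b_j^2 .
$$

By (B) we have $a_j\ge|b_j|$. Hence

$$
0\le p_j\le\nu_j^2. \tag{5}
$$

**Step 2: a stationary solution.** Write $W=\sum w_j\phi_j$. Since $TW=0$, only indices with $b_j=0$ occur. For these indices, $a_j=\nu_j$ and $p_j=\nu_j^2$. Define

$$
u=-\frac13\sum_{\nu_j>0}\frac{w_j}{\nu_j}\,\phi_j .
$$

The positive $\nu_j$ are bounded away from zero, so $u$ is smooth by (4). Moreover,

$$
2Pu=-\frac23\sum_j\nu_jw_j\phi_j=-\frac23LW=-Q. \tag{6}
$$

**Step 3: the flow without normalization.** Consider

$$
\partial_tv=-(Q+2Pv),\qquad v(0)=\lambda_0. \tag{7}
$$

By (6), the equation reads $\partial_t(v-u)=-2P(v-u)$. Since $P$ is symmetric, the coefficients $y_j=\langle v-u,\phi_j\rangle$ of a smooth solution satisfy $y_j'=-2p_jy_j$. So on any interval $[0,\tau)$ the only possible smooth solution is

$$
v(t)=u+\sum_j c_je^{-2p_jt}\phi_j,\qquad c_j=\langle\lambda_0-u,\phi_j\rangle. \tag{8}
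$$

Conversely, (5) gives, for all integers $k,m,n\ge0$ and all $t\ge0$,

$$
\Big\|\sum_{j>n}c_j\,\partial_t^m\big(e^{-2p_jt}\big)\,\phi_j\Big\|_k^2
\le 4^m\sum_{j>n}(1+\nu_j)^{2k+4m}|c_j|^2 .
$$

The right side does not depend on $t$. It tends to $0$ as $n\to\infty$, by (4) applied to the smooth function $\lambda_0-u$. So the series (8) and all its termwise time derivatives converge in $C^\infty(M)$, uniformly for $t\in[0,\infty)$.

Thus $v$ is smooth on $M\times[0,\infty)$ and solves (7). It is real by uniqueness, since $\bar v$ also solves (7). By the same uniform convergence, we may let $t\to\infty$ term by term:

$$
v(t)\longrightarrow v_\infty:=u+\sum_{p_j=0}c_j\phi_j\quad\text{in }C^\infty(M).
$$

The limit satisfies $Q+2Pv_\infty=Q+2Pu=0$.

**Step 4: normalization.** For real $f\in C^\infty(M)$, put

$$
N(f)=f-\frac14\log\Big(\frac1V\int_Me^{4f}d\mu\Big),
$$

and let $\lambda(t)=N(v(t))$. Then $\lambda$ is smooth and $\lambda(0)=\lambda_0$. Since $\lambda-v$ depends only on $t$, we have $P\lambda=Pv$, and

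$$
\partial_t\lambda
=\partial_tv-\frac{\int_M(\partial_tv)\,e^{4v}d\mu}{\int_Me^{4v}d\mu}
=-(Q+2P\lambda)+r .
$$

So $\lambda$ solves (1) for all $t\ge0$. The map $N$ is continuous in the $C^\infty$ topology, so $\lambda(t)\to\lambda_\infty:=N(v_\infty)$ smoothly. Also

$$
Q+2P\lambda_\infty=Q+2Pv_\infty=0,
$$

so $e^{2\lambda_\infty}\theta$ has zero $Q$-curvature.

For uniqueness, let $\tilde\lambda$ be a smooth solution of (1) on $M\times[0,\tau)$, with normalizing term $\tilde r$. The definition of $\tilde r$ gives $\frac{d}{dt}\int_Me^{4\tilde\lambda}d\mu=0$, so $\tilde\lambda=N(\tilde\lambda)$. The function $\tilde\lambda-\int_0^t\tilde r(s)\,ds$ solves (7), so it equals $v$. Since $N(f+c)=N(f)$ for constants $c$, we get $\tilde\lambda=N(v)=\lambda$. ∎

**Remark.** The proof identifies the limit. Let $\Pi$ be the orthogonal projection onto $\ker P$, which is the closed span of the $\phi_j$ with $p_j=0$. Equation (6) gives $\Pi Q=0$, so the extra hypothesis of [CCC] always holds. Also $\Pi u=0$ by construction, so

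$$
\lambda_\infty=N(u+\Pi\lambda_0).
$$

If $M$ is connected, $u$ is the mean-zero solution of $\Delta_bu=\frac13\big(W-\frac1V\int_MW\,d\mu\big)$.

## 4. Supplement: the convergence is exponential

One more integration by parts gives a rate. It also recovers the essential positivity of $P$, proved in [CCC, §5] from the theorems of Lempert and Kohn. The computation is of Bochner–Kodaira type. Compare the eigenvalue estimate for the Kohn Laplacian in [CCY] and the spectral gap for circle actions in [HS].

We use two more commutation formulas [Lee, (2.14) and Lemma 2.3]. Let the index $0$ denote covariant differentiation along $T$. When $A_{11}=0$, they read

$$
f_{10}=(Tf)_1,\qquad f_{11\bar1}-f_{1\bar11}=if_{10}+Wf_1. \tag{9}
$$

**Proposition.** *Suppose $A_{11}=0$. Then $\Upsilon=\inf\{p_j:p_j>0\}$ is positive. Hence $\langle Pf,f\rangle\ge\Upsilon\|f\|_{L^2}^2$ for all smooth $f\perp\ker P$. For each solution of (1) and each $k$, there is a constant $C_k$ such that*

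$$
\|\lambda(t)-\lambda_\infty\|_{C^k}\le C_ke^{-2\Upsilon t}\qquad(t\ge0).
$$

*Proof.* Let $\kappa=\min_MW$. Fix $j$ with $p_j>0$ and drop the index, so that $a>|b|$. Replacing $\phi$ by $\bar\phi$ if necessary, assume $b\le0$. Then

$$
-2\phi_{1\bar1}=(L-iT)\phi=(a-|b|)\phi .
$$

In particular, the derivative $\phi_1=Z_1\phi$ is not identically zero. By (9),

$$
\phi_{11\bar1}=\Big(-\frac{a-|b|}2+|b|+W\Big)\phi_1 .
$$

Multiply by $\overline{\phi_1}$ and integrate, using (2) with $\sigma_1=\phi_{11}\overline{\phi_1}$:

$$
0\ge-\int_M|\phi_{11}|^2d\mu
=\int_M\Big(\frac{3|b|-a}2+W\Big)|\phi_1|^2d\mu .
$$

Hence $3|b|\le a-2\kappa$. Restoring the index, we obtain

$$
p_j\ge a_j(a_j-|b_j|)\ge\tfrac23\,a_j(a_j+\kappa)\qquad\text{whenever }p_j>0 .
$$

Now $a_j\to\infty$, because $a_j+a_j^2\ge\nu_j\to\infty$. So only finitely many $p_j$ lie in $(0,1]$, and $\Upsilon>0$. The inequality for $\langle Pf,f\rangle$ follows by expanding $f$ in the basis.

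By (8), for every $k$,

$$
\|v(t)-v_\infty\|_k\le e^{-2\Upsilon t}\|\lambda_0-u\|_k .
$$

The constants that $N$ subtracts from $v(t)$ and from $v_\infty$ differ by at most $\sup_M|v(t)-v_\infty|$. The estimate for $\lambda$ now follows from (C). ∎

## References

[CCC] S.-C. Chang, J.-H. Cheng and H.-L. Chiu, *A fourth order curvature flow on a CR 3-manifold*, Indiana Univ. Math. J. 56 (2007); arXiv:math/0510494.

[CCY] S. Chanillo, H.-L. Chiu and P. Yang, *Embeddability for three-dimensional Cauchy–Riemann manifolds and CR Yamabe invariants*, Duke Math. J. 161 (2012); arXiv:1007.5020.

[CKS] S.-C. Chang, T.-J. Kuo and T. Saotome, *Global existence and convergence for the CR Q-curvature flow in a closed strictly pseudoconvex CR 3-manifold*, arXiv:1905.01783.

[GL] C. R. Graham and J. M. Lee, *Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains*, Duke Math. J. 57 (1988), 697–720.

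[Hi] K. Hirachi, *Scalar pseudo-hermitian invariants and the Szegő kernel on three-dimensional CR manifolds*, Lecture Notes in Pure and Appl. Math. 143, Dekker, 1993, 67–76.

[Hs] C.-Y. Hsiao, *On CR Paneitz operators and CR pluriharmonic functions*, Math. Ann. 362 (2015); arXiv:1405.0158.

[HS] C.-Y. Hsiao and N. Savale, *Bergman–Szegő kernel asymptotics in weakly pseudoconvex finite type cases*, arXiv:2009.07159.

[K] J. J. Kohn, *The range of the tangential Cauchy–Riemann operator*, Duke Math. J. 53 (1986), 525–545.

[Lee] J. M. Lee, *Pseudo-Einstein structures on CR manifolds*, Amer. J. Math. 110 (1988), 157–178.

[Lem] L. Lempert, *On three-dimensional Cauchy–Riemann manifolds*, J. Amer. Math. Soc. 5 (1992), 923–969.

[LM] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

[T1] Y. Takeuchi, *Nonnegativity of the CR Paneitz operator for embeddable CR manifolds*, Duke Math. J. 169 (2020), 3417–3438.

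[T2] Y. Takeuchi, *CR Paneitz operator and embeddability*, arXiv:2506.19215.
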